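# A short proof of the length-type phase transition on the generalized renewal shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raszeja's thesis exhibits a potential on the generalized renewal shift whose unique eigenmeasure moves from the infinite words to the finite words when $\beta$ passes the solution of $\zeta(\beta)=2$. We give a short proof from the definitions. The eigenmeasure is the law of a random word made of independent blocks, and the transition occurs when the block probabilities cease to add up to one. No theorem of thermodynamic formalism is used.

## 1. The theorem

The renewal matrix is given by $A(1,n)=A(n+1,n)=1$ for $n\ge1$, with all other entries zero. Let $\Sigma_A$ be the set of infinite admissible words $x_0x_1\cdots$. Let $Y_A$ consist of the empty word $e$ and the finite admissible words ending in $1$. The *generalized renewal shift* is
$$X=\Sigma_A\sqcup Y_A .$$
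Its topology is generated by the *cylinders* $wX=\{wx:x\in X\}$, $w\in Y_A$, and their complements. The shift $\sigma$ is defined on $U=X\setminus\{e\}$ and deletes the first letter. In [R] this space is introduced as the spectrum of a C\*-algebra of Exel and Laca [EL1]. Section 5 checks directly that the two descriptions agree.

Let $\varphi:U\to\mathbb R$ depend only on the first letter, and write $\varphi(x)=\varphi(x_0)$. For $\lambda>0$, a *$\lambda$-eigenmeasure* of $\varphi$ is a Borel probability $\mu$ on $X$ such that
$$\int_X Lf\,d\mu=\lambda\int_U f\,d\mu\quad\text{for all } f\in C_c(U),\qquad\text{where } Lf(x)=\sum_{\sigma y=x}e^{\varphi(y)}f(y).$$
The *Gurevich pressure* is
$$P_G(\varphi)=\lim_{m\to\infty}\frac1m\log Z_m,\qquad Z_m=\sum_{x\in\Sigma_A,\ \sigma^mx=x,\ x_0=1}e^{\varphi(x_0)+\dots+\varphi(x_{m-1})}.$$

The following is the main theorem of [R]. It is stated at the end of the introduction and proved at the end of Chapter 5.

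**Theorem 1 (length-type phase transition).** *Let $F(x)=\log x_0-\log(x_0+1)$, and let $\beta_c>1$ solve $\zeta(\beta_c)=2$. For every $\beta>0$, the potential $\beta F$ has exactly one eigenmeasure $\mu_\beta$ with eigenvalue $\lambda_\beta=e^{P_G(\beta F)}$. Moreover:*

1. *if $\beta>\beta_c$, then $\mu_\beta(Y_A)=1$;*
2. *if $\beta\le\beta_c$, then $\mu_\beta(\Sigma_A)=1$.*

Nothing is lost by considering only probabilities. Taking $f$ to be the indicator of the compact open set $\{x_0=1\}$ gives $e^{\varphi(1)}\mu(X)=\lambda\mu\{x_0=1\}$. So any positive solution that is finite on compact subsets of $U$ is finite.

## 2. Previous work and what is new

**The known proof.** The proof in [R] rests on six ingredients:

- Sarig's discriminant theorem and his theorem on the renewal shift [S2], which locate $\beta_c$ and give the pressure beyond it;
- the Denker–Yuri existence theorem [DY], which produces an eigenmeasure as a subsequential limit of weighted atomic measures;
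- a proof that the Denker–Yuri pressure equals the Gurevich pressure;
- Sarig's generalized Ruelle–Perron–Frobenius theorem [S1], used for $\beta<\beta_c$;
- a theorem of Beltrán, Bissacot and Endo [BBE], which shows that Sarig's eigenmeasure is finite;
- the equivalence of several notions of conformality, with restriction and extension theorems between $\Sigma_A$ and $X$.

Theorem 1 also appears in the paper of Bissacot, Exel, Frausino and Raszeja [BEFR], which draws on the same theorems of Sarig and of Denker and Yuri. I know of no simpler proof of the full statement in the literature.

**Related results.** Two other bodies of work come close.

The first is the theory of KMS states of finite and infinite type, due to Exel and Laca [EL2], Carlsen and Larsen [CL], and Thomsen [T]. Thomsen's bijection between conformal measures and almost harmonic vectors could be specialized to give the existence and uniqueness in Step 2 below. Its proof uses a Riesz decomposition and treats the measures on finite and on infinite paths separately. Our inequality $\Phi\le1$ is the subinvariance condition of that theory, and our uniqueness argument is the usual one, also used in [T].

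The second concerns Hofbauer's potentials on the binary shift [H]. The coding in Step 0 turns $F$ into one of these. In their discussion of the Hofbauer–Keller example, Iommi and Todd [IT] use a mass balance to find an atom at the fixed point in the transient case. They remark that inducing shows the measure to be carried by the preimages of that point. They quote existence and the value of the pressure from earlier work. The same mass balance appears in [R].

**What is new.** The contribution of this note is the proof. On $X$, the eigenmeasure equation is *equivalent* to the regeneration identity of a renewal process that is allowed to terminate. One explicit construction therefore gives the measure in both phases and shows which set carries it. All six ingredients listed above disappear, and no decomposition or weak limit of measures is needed.

Cutting words at returns to $1$ is standard [S2]. Terminating renewal processes and the generating function in Step 3 are classical [Fe, Ch. XIII]. Besides calculus, the proof uses only two textbook facts:

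- independent sequences with a given discrete law exist;
- a finite Borel measure on a compact metrizable space is determined by its integrals of continuous functions, and also by its values on a generating $\pi$-system containing the whole space.

## 3. Proof of Theorem 1

Let $\varphi=\beta F$. For $\lambda>0$ and $n\ge1$, put
$$p_n=\lambda^{-n}e^{\varphi(1)+\dots+\varphi(n)}=\frac{1}{\lambda^{n}(n+1)^{\beta}},\qquad \Phi(\lambda)=\sum_{n\ge1}p_n\in(0,\infty].$$

### Step 0. Blocks

Let $b_n$ be the word $n,n-1,\dots,1$. Cutting after each $1$ writes every word of $X$ uniquely as a concatenation of the *blocks* $b_1,b_2,\dots$, and every concatenation is admissible. The finite concatenations form $Y_A$ and the infinite ones form $\Sigma_A$.

Replace each $b_n$ by the binary word $0^{n-1}1$, and pad finite words with zeros. This is a bijection from $X$ onto $\{0,1\}^{\mathbb N_0}$. It takes the cylinders of $X$ to the binary cylinders $[u]$ with $u$ empty or ending in $1$. All other binary cylinders are obtained from these by the rule $[u0]=[u]\setminus[u1]$, so the bijection is a homeomorphism. Hence $X$ is compact and metrizable, and $x\mapsto b_nx$ is a homeomorphism of $X$ onto the compact open set $b_nX$.

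### Step 1. The eigenmeasure equation

*A probability $\mu$ is a $\lambda$-eigenmeasure if and only if*
$$\mu(b_nE)=p_n\,\mu(E)\qquad\text{for all } n\ge1\text{ and all Borel } E\subseteq X. \tag{1}$$

Put $b_0=e$. For $h\in C(X)$ and $n\ge0$, define $h_n(b_nx)=h(x)$ and $h_n=0$ off $b_nX$. Thus $h_0=h$. The compact open sets $b_nX$, $n\ge1$, partition $U$, so the functions $h_n$ with $n\ge1$ span $C_c(U)$.

Since $\sigma(b_nx)=b_{n-1}x$, we have $Lh_n=e^{\varphi(n)}h_{n-1}$. The eigenmeasure equation therefore says that
$$\int h_n\,d\mu=\lambda^{-1}e^{\varphi(n)}\int h_{n-1}\,d\mu\qquad(n\ge1,\ h\in C(X)).$$
By induction, this is equivalent to $\int h_n\,d\mu=p_n\int h\,d\mu$ for all such $n$ and $h$. That is (1), because $\int h_n\,d\mu$ is the integral of $h$ against the measure $E\mapsto\mu(b_nE)$.

### Step 2. Its solution

*Equation (1) has a probability solution if and only if $\Phi(\lambda)\le1$. The solution is unique. It is carried by $\Sigma_A$ if $\Phi(\lambda)=1$, and by $Y_A$ if $\Phi(\lambda)<1$.*

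Any solution satisfies $\Phi(\lambda)=\sum_{n\ge1}\mu(b_nX)\le1$ and
$$\mu(b_{n_1}\cdots b_{n_k}X)=p_{n_1}\cdots p_{n_k}. \tag{2}$$
The cylinders generate the Borel sets, and any two are nested or disjoint. So (2) determines $\mu$.

Conversely, suppose $\Phi(\lambda)\le1$. Let $N_1,N_2,\dots$ be independent, each equal to $n\ge1$ with probability $p_n$ and to "stop" with probability $1-\Phi(\lambda)$. Form the random word
$$W=b_{N_1}b_{N_2}\cdots\in X,$$
ending just before the first stop if there is one. It is measurable, since $W\in b_{n_1}\cdots b_{n_k}X$ means that $N_i=n_i$ for $i\le k$.

Let $W'$ be formed in the same way from $N_2,N_3,\dots$. It is independent of $N_1$ and has the same law as $W$. Hence
$$\mathbb P(W\in b_nE)=\mathbb P(N_1=n,\ W'\in E)=p_n\,\mathbb P(W\in E),$$
so the law of $W$ solves (1).

The word $W$ is infinite exactly when no stop occurs. This has probability $\lim_k\Phi(\lambda)^k$, which is $1$ if $\Phi(\lambda)=1$ and $0$ if $\Phi(\lambda)<1$.

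### Step 3. The pressure

The map $x\mapsto x_1\cdots x_m$ is a bijection from the periodic points counted in $Z_m$ onto the words of length $m$ in $Y_A$. It preserves the sum of $\varphi$ over the $m$ letters, since $x_m=x_0$.

Give each letter $a$ the weight $\lambda^{-1}e^{\varphi(a)}$, and each word the product of the weights of its letters. Then $b_n$ has weight $p_n$. Sum the weights of all nonempty words of $Y_A$, first by length and then by number of blocks:
$$\sum_{m\ge1}Z_m\lambda^{-m}=\sum_{k\ge1}\Phi(\lambda)^k. \tag{3}$$
The right side is finite exactly when $\Phi(\lambda)<1$. The root test applied to the left side gives
$$e^{P_G(\varphi)}=\inf\{\lambda>0:\Phi(\lambda)<1\}. \tag{4}$$

### Step 4. The transition

The series $\Phi(\lambda)=\sum_{n\ge1}\lambda^{-n}(n+1)^{-\beta}$ diverges for $\lambda<1$. On $(1,\infty)$ it is finite, continuous and strictly decreasing, and it tends to $0$ at infinity. As $\lambda\downarrow1$, it increases to $\Phi(1)$, which is $\zeta(\beta)-1$ for $\beta>1$ and $\infty$ for $\beta\le1$. So (4) gives the following.

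- If $\beta<\beta_c$, then $\Phi(1)>1$. Hence $\lambda_\beta>1$ and $\Phi(\lambda_\beta)=1$.
- If $\beta\ge\beta_c$, then $\Phi(1)\le1$. Hence $\lambda_\beta=1$ and $\Phi(\lambda_\beta)=\zeta(\beta)-1$.

Thus $\Phi(\lambda_\beta)=1$ for $\beta\le\beta_c$, and $\Phi(\lambda_\beta)<1$ for $\beta>\beta_c$. Steps 1 and 2 now give the theorem. $\blacksquare$

## 4. Further consequences

Steps 0–3 used only that $\varphi$ depends on the first letter. They therefore classify the eigenmeasures of every such potential, for every eigenvalue. Following Sarig, call $\varphi$ *recurrent* if $\sum_m Z_me^{-mP_G(\varphi)}=\infty$.

**Corollary 2.** *Let $\varphi$ depend only on the first letter, and suppose that $\lambda_*=e^{P_G(\varphi)}$ is finite. A $\lambda$-eigenmeasure exists if and only if $\lambda\ge\lambda_*$, and it is then unique. It is carried by $\Sigma_A$ if $\lambda=\lambda_*$ and $\varphi$ is recurrent, and by $Y_A$ in every other case.*

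*Proof.* The fixed point $111\cdots$ gives $\lambda_*\ge e^{\varphi(1)}>0$. The function $\Phi$ is decreasing, strictly so where it is finite. By (4), $\Phi>1$ on $(0,\lambda_*)$ and $\Phi<1$ on $(\lambda_*,\infty)$. Monotone convergence gives $\Phi(\lambda_*)\le1$. By (3), equality holds exactly when $\varphi$ is recurrent. Apply Steps 1 and 2. $\blacksquare$

The thesis also shows that $\mu_\beta\to\mu_{\beta_c}$ as $\beta\downarrow\beta_c$. Formula (2) gives continuity at every $\beta$.

**Corollary 3.** *The map $\beta\mapsto\mu_\beta$ of Theorem 1 is weak\* continuous on $(0,\infty)$.*

*Proof.* Since $|F|\le\log2$, we have $|P_G(\beta F)-P_G(\beta'F)|\le|\beta-\beta'|\log2$. So $\lambda_\beta$ is continuous in $\beta$, and by (2) so is the mass of each cylinder. By Step 0, the indicators of cylinders span a dense subspace of $C(X)$. $\blacksquare$

For completeness we include the other theorem displayed in the introduction of [R]. The corollary displayed there is the case $G\equiv1$. The proof in [R] is already short, and ours is essentially the same.

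For a Borel function $G:U\to\mathbb R$, a measure is *$e^{\beta G}$-conformal* if $\mu(\sigma B)=\int_Be^{\beta G}d\mu$ for every Borel set $B\subseteq U$ on which $\sigma$ is injective.

**Proposition 4.** *Let $\beta>0$. There is exactly one $e^{\beta G}$-conformal probability carried by $Y_A$ if $\beta\inf G>\log2$, and there is none if $\beta\sup G\le\log2$.*

*Proof.* The set $Y_A$ is countable, and $\sigma$ preserves finiteness and infiniteness of words. So for a measure carried by $Y_A$, conformality can be tested on singletons. It says that
$$\mu\{w\}=\mu\{e\}\exp\Big(-\beta\sum_{0\le j<|w|}G(\sigma^jw)\Big)\qquad(w\in Y_A).$$
A probability solution exists exactly when these exponentials have a finite sum, and it is then unique. For a constant $G\equiv c$, summing by number of blocks gives $\sum_{k\ge0}\big(\sum_{n\ge1}e^{-\beta cn}\big)^k$. This is finite exactly when $\beta c>\log 2$. Compare $G$ with $\inf G$ and $\sup G$. $\blacksquare$

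## 5. Agreement with the operator-algebraic definition

In [R], the space $X_A$ is the spectrum of a commutative C\*-algebra $\mathcal D_A$ of diagonal operators on $\ell^2(\Sigma_A)$. Viewed inside $\ell^\infty(\Sigma_A)$, this algebra is the closed span of the indicators of the sets
$$S(\alpha,I)=\{x\in\Sigma_A:\ x\text{ begins with }\alpha,\ \ A(i,x_{|\alpha|})=1\text{ for all }i\in I\}.$$
Here $\alpha$ is a finite admissible word and $I$ is a finite set of letters, not both empty. These indicators are the operators written $T_\alpha(\prod_{i\in I}Q_i)T_\alpha^*$ in [R].

For the renewal matrix, the condition $A(i,a)=1$ always holds if $i=1$, and it forces $a=i-1$ if $i>1$. So each nonempty $S(\alpha,I)$ is the set of infinite words with a given prefix. A prefix ending in $n>1$ must continue with $n-1,\dots,1$. Hence the nonempty sets $S(\alpha,I)$ are exactly the sets $wX\cap\Sigma_A$ with $w\in Y_A$. The case $w=e$ arises from $S(e,\{1\})$.

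By Step 0, the indicators of the sets $wX$ span a dense subspace of $C(X)$. Also, $\Sigma_A$ is dense in $X$, because binary sequences with infinitely many ones are dense. Restriction to $\Sigma_A$ is therefore an isometric $*$-isomorphism from $C(X)$ onto $\mathcal D_A$. So the spectrum of $\mathcal D_A$ is $X$.

Finally, [R] defines the *stem* of a character as the word whose nonempty prefixes are those $\alpha$ for which the character takes the value $1$ on the indicator of $S(\alpha,\varnothing)$. The continuous extension of that indicator to $X$ is the indicator of the words beginning with $\alpha$. So the stem of $x\in X$ is $x$ itself. In [R], the shift deletes the first letter of the stem, $F$ reads that letter, and $Y_A$ is the set of points with finite stem. These are the definitions of Section 1.
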